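# Universality and undecidability in the homology of finite connected quandles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niebrzydowski and Przytycki predicted that the torsion in the homology of several finite quandles obeys Fibonacci-type recurrences, and such recurrences have since been proved for several families. We show that no such law holds in general. Up to a rational transformation, the Hilbert series of every finitely presented graded ring occurs as the mod $p$ Poincaré series of a finite connected quandle, for every sufficiently large prime $p$. Consequently there are finite connected quandles whose torsion satisfies no linear recurrence, and it is undecidable whether a given quandle has such a recurrence.

## 1. Introduction

For a finite quandle $X$ and a prime $p$, the Poincaré series of rack and quandle homology are
$$P^R_X(t)=\sum_{n\ge1}\dim H^R_n(X;\mathbb F_p)\,t^n,\qquad P^Q_X(t)=\sum_{n\ge1}\dim H^Q_n(X;\mathbb F_p)\,t^n .$$

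### Previous results

The integral homology of a finite connected quandle is described by its ranks, the orders of its cyclic torsion summands, and their multiplicities.

The ranks are known, by Litherland–Nelson [LN] and Etingof–Graña [EG]. The orders are bounded: Przytycki and Yang [PY] proved the conjecture of [NP2] that $|X|$ annihilates the torsion when $X$ is a quasigroup, and Saki and Faghihi [SF] recently proved that $|\mathrm{Inn}(X)|$ does so for every finite connected quandle.

The multiplicities are the subject of the delayed Fibonacci conjecture [NP1] and of the conjectures on tetrahedral and even dihedral quandles in [NP2]. Each predicts a linear recurrence, that is, a rational generating function. Clauwens [Cl] and Nosaka [No1] proved the delayed Fibonacci conjecture for odd prime order. The strongest results are in Nosaka's recent paper [No2]. It realizes the rack space as a homotopy fibre, and computes the homology in all degrees for regular cyclic Alexander quandles, the tetrahedral quandle and further examples.

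All computations of the whole Poincaré series known to me give rational functions. This raises the question whether the series is always rational. It is the quandle analogue of the Serre–Kaplansky problem for loop spaces and local rings, which Anick answered negatively [An1].

### New results

**Theorem A (universality).** *Let $\mathcal A$ be a quotient of $\mathbb Z\langle a_1,\dots,a_g\rangle$, with $\deg a_i=1$, by finitely many homogeneous relations of positive degree. There is an integer $e\geq 1$ such that, for every sufficiently large prime $p$, some finite connected quandle $X$ satisfies*
$$\frac1{P^Q_X(t)}=a(t)\sum_{n\ge0}\dim(\mathcal A_n\otimes\mathbb F_p)\,t^{en}+b(t)$$
*with $a,b\in\mathbb Q(t)$ and $a\neq0$. A formula of the same shape holds for $P^R_X$. One can take $X$ to be a conjugacy class that generates a finite group.*

**Theorem B (no recurrence).** *For every sufficiently large prime $p$ there is a finite connected quandle $X$ for which $P^Q_X$ and $P^R_X$ are meromorphic in the unit disc and have the unit circle as natural boundary. In particular they are transcendental. Neither the mod $p$ Betti numbers nor the numbers of cyclic $p$-primary summands in integral homology eventually satisfy a linear recurrence, even one with polynomial coefficients.*

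**Theorem C (undecidability).** *No algorithm decides, given a prime $p$ and the multiplication table of a finite connected quandle $X$, whether the number of cyclic $p$-primary summands of $H^Q_n(X;\mathbb Z)$ eventually satisfies a linear recurrence in $n$. The same holds for rack homology.*

Our quandles are very large, and the proof gives no explicit lower bound for $p$. Rationality at small primes, or for Alexander quandles, is not settled here.

The $p$-local theory of [No2] treats stabilizers of order prime to $p$. We instead use a large elementary abelian $p$-group as stabilizer, and store the presentation of $\mathcal A$ in its embedding into a product of special linear groups. Sections 3 and 4 turn $\mathcal A$ into a differential graded algebra. Sections 5 and 6 show that this algebra computes the homology of a quandle. Section 7 deduces Theorems B and C.

## 2. Tools

Put $k=\mathbb F_p$, with $p$ odd. Gradings are cohomological, and "commutative" means graded commutative. We write $h_V$ for the Hilbert series of $V$, and $h_{\mathcal A}$ for that of $\mathcal A\otimes k$.

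For an augmented dg algebra $R$ and a dg module $M$, let $\Pi_R^M$ be the Hilbert series of
$$\operatorname{Tor}^R(M,k)=H^*(M\otimes^{\mathbb L}_Rk),$$
and put $\Pi_R=\Pi_R^k$. When the differentials vanish, the grading is internal degree minus homological degree.

Write $f\sim f'$ if $f=af'+b$ with $a,b\in\mathbb Q(t)$ and $a\ne0$. This is an equivalence relation.

Let $G$ be a finite group, $H$ a subgroup, and $x\in Z(H)$ an element whose conjugates generate $G$. Then $X=H\backslash G$ is a connected quandle under $Hg*Hg'=Hg\,g'^{-1}xg'$. Let
$$Y=\operatorname{hocolim}\,(BG\leftarrow BH\times S^1\to BH),$$
where the left map is induced by $H\times\mathbb Z\to G$, $(h,n)\mapsto hx^n$, and the right map is the projection.

Nosaka [No2, Theorem 2.1] proves that $Y$ is simply connected and of finite type, and that the rack space of $X$ is the homotopy fibre of $BG\to Y$. His diagram differs from ours by an automorphism of $H\times\mathbb Z$. The Eilenberg–Moore theorem therefore gives
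$$1+P_X^R=\Pi_{C^*(Y;k)}^{C^*(BG;k)}.\tag{1}$$

The rack complex splits into the quandle complex and the degenerate complex [LN]. Przytycki and Putyra [PP] identify the latter with a shifted tensor product,
$$C^D_n\cong\bigoplus_{i\ge0,\ j\ge1,\ i+j=n-1}C^R_i\otimes C^Q_j .$$
Hence $P^R_X=P^Q_X+t(1+P_X^R)P_X^Q$, that is,
$$1/P^Q_X=(1+t)/P^R_X+t.\tag{2}$$
So it suffices to treat rack homology.

We will use base change in the following form. If $P\to R$ is a map of augmented commutative or $E_\infty$ dg algebras, and a bar denotes $-\otimes_P^{\mathbb L}k$, then
$$M\otimes^{\mathbb L}_Rk\simeq\overline M\otimes_{\overline R}^{\mathbb L}k.\tag{3}$$

Finally, we need Gulliksen's formula [Gu] for a trivial square-zero extension.

**Lemma 1.** *Let $R$ be a nonnegatively graded commutative algebra of finite type with $R^0=k$ and $R^1=0$. Let $M$ be a module of finite type in degrees $\ge2$. Then*
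$$1/\Pi_{R\ltimes M}=(1-t^{-1}\Pi_R^M)/\Pi_R .$$
*In particular, $1/\Pi_{R\ltimes M}\sim1/\Pi_R$ in each of the following cases.*

*(a) The ratio $\Pi_R^M/\Pi_R$ is rational. This holds if $R^+M=0$ and $h_M$ is rational.*

*(b) The module $M$ is $R^+$ shifted up by $j\ge1$.*

*Proof.* Put $R'=R\ltimes M$, and let $F\to k$ be a semifree resolution over $R$. Consider the exact sequence of $R'$-modules
$$0\to M\otimes_RF\to R'\otimes_RF\to F\to0 .$$
Since $R$ is commutative, resolving $M$ instead of $k$ shows that the first term is quasi-isomorphic to the trivial module $\operatorname{Tor}^R(M,k)$. Apply $k\otimes^{\mathbb L}_{R'}-$. The map $\operatorname{Tor}^R(k,k)\to\operatorname{Tor}^{R'}(k,k)$ is injective, because $R$ is a retract of $R'$. Thus
$$\Pi_{R'}=\Pi_R+t^{-1}\Pi_{R'}\Pi_R^M.$$
This gives the formula and (a). In case (b) we have $\Pi_R^M=t^{j+1}(\Pi_R-1)$, so $1/\Pi_{R'}=(1+t^j)/\Pi_R-t^j$. ∎

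## 3. From a graded ring to a subspace arrangement

The first lemma is a version of a classical reduction in the theory of local rings; compare [Ro, Ja, AG].

**Lemma 2.** *There is a finite-dimensional commutative algebra $Q=k\oplus W\oplus Z$, with bases $w_1,w_2,\dots$ of $W$ and $(\zeta_j)_{j\in J_0}$ of $Z$, such that:*

- *the structure constants are integers independent of $p$;*
- *$WW\subset Z$, $\ ZQ^+=0$, $\ w_1W=0$, and $w_i^2=0$ for all $i$;*
- *if $W$ and $Z$ are placed in degrees $\delta$ and $2\delta$, for any even $\delta\ge2$, then $1/\Pi_Q\sim h_{\mathcal A}(t^{\delta-1})$.*

*Proof.* Let $F=k\langle a_1,\dots,a_g\rangle$. Choose $n\ge1$ so that all defining relations of $\mathcal A$ have degree at most $n+1$. Define an $F$-bimodule $M$ with one generator $[\omega]$ for each word $\omega$ of length $n$, and two families of relations:

- $a_i[\omega a_j]=[a_i\omega]a_j$, for each word $\omega$ of length $n-1$;
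- $\sum\kappa_{i,\omega}\,a_i[\omega]=0$, whenever $\sum\kappa_{i,\omega}\,a_i\omega$ has degree $n+1$ and is a product (word)(defining relation)(word).

The first family presents $F_{\ge n}$. So $M$ agrees with $\mathcal A\otimes k$ in degrees above $n$. Regrade $M$ so that its generators have degree $0$. Then $h_M\sim h_{\mathcal A}$.

Each relation $\varrho$ has the form $\sum\lambda_{\varrho i\omega}a_i[\omega]+\sum\mu_{\varrho i\omega}[\omega]a_i=0$, with integer coefficients. Put
$$Q_0=(k\ltimes V')\otimes(k\ltimes V''),$$
where $V'$ and $V''$ have bases $v_i'$ and $v_i''$ ($1\le i\le g$) in degree $\delta$. Let $L=L_1\oplus L_2$ have bases $l_\omega$ in degree $\delta$ and $l_\varrho$ in degree $2\delta$. Make it a $Q_0$-module by
$$v_i'l_\omega=\sum_\varrho\lambda_{\varrho i\omega}l_\varrho,\qquad v_i''l_\omega=\sum_\varrho\mu_{\varrho i\omega}l_\varrho,\qquad Q_0^+L_2=0.$$
Set $Q=(Q_0\ltimes L)\ltimes kw_1$. The first two properties are clear.

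Put $\sigma=t^{\delta-1}$. Tensoring the standard resolutions of $k$ over the two factors of $Q_0$ gives $\Pi_{Q_0}=(1-g\sigma)^{-2}$. It also computes $\operatorname{Tor}^{Q_0}(L,k)$ by the two-term complex
$$\bigoplus_{i,j}V'^{\otimes i}\otimes L_1\otimes V''^{\otimes j}\longrightarrow\bigoplus_{i,j}V'^{\otimes i}\otimes L_2\otimes V''^{\otimes j}.$$
The differential multiplies the middle factor by an adjacent letter, with signs depending only on $(i,j)$. For fixed $i+j$ in the source, the summands and maps form a zigzag, so the signs can be removed by rescaling the summands.

The transpose of the differential is then the presentation map of $M$. If its kernel has Hilbert series $K(\sigma)$, with $L_2^*$ in degree $0$, exactness gives
$$\sigma K(\sigma)=h_M(\sigma)+\frac{\sigma\dim L_2-\dim L_1}{(1-g\sigma)^2}.$$
Thus $\Pi^L_{Q_0}=t^\delta h_M(\sigma)+t^{2\delta}K(\sigma)$ equals $t^\delta(1+t)h_M(\sigma)$ plus a rational function. Two applications of Lemma 1 finish the proof. ∎

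An *arrangement* will mean a finite family of vectors $v_a\in\mathbb Z^r$ ($a\in E$), with $E$ ordered and partitioned into *blocks*. View $\Lambda=\Lambda(\theta_1,\dots,\theta_r)$ as the algebra of alternating forms on $k^r$, and let $\Lambda^j$ be the space of $j$-forms.

For $\alpha\in\Lambda$ and $T\subset E$, let $\alpha_T$ be the value of the $|T|$-form component of $\alpha$ on $(v_a)_{a\in T}$. The ideal of the arrangement is
$$I=\{\alpha\in\Lambda:\ \alpha_T=0\text{ for every subset }T\text{ of a block, including }T=\emptyset\}.$$

**Lemma 3.** *There are an even integer $s\ge 2$ and an arrangement, both independent of $p$, with the following property. If all $\theta_j$ have the same odd degree $|\theta|$, then*
$$1/\Pi_{k\oplus I}\sim h_{\mathcal A}(t^{s|\theta|-1}).$$

*Proof.* We embed $Q$ in $\Lambda$, with $r=2s+1$ and $W\subset\Lambda^s$, and arrange that $I=W\oplus\Lambda^{>s}$.

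*Embedding $Q$.* Write $w_iw_{i'}=\sum_j\kappa_{(i,i',j)}\zeta_j$ for $i<i'$. Let $\mathcal E$ consist of all indices $i$ and all triples $(i,i',j)$ with $i<i'$ and $j\in J_0$. Choose $J\supset J_0$ with $|J|\equiv1\pmod4$. Index the generators of $\Lambda$ by
$$\Theta=\{0,1\}^{\mathcal E}\sqcup J.$$
Then $r=|\Theta|=2s+1$ with $s$ even. For $\Sigma\subset\Theta$, write $\theta_\Sigma$ for the corresponding monomial.

For each $\varepsilon\in\mathcal E$, choose disjoint subsets $J_\varepsilon^0,J^1_\varepsilon\subset J$ of size $(|J|-1)/2$. If $\varepsilon=(i,i',j)$, require both to miss $j$. Define $s$-element subsets of $\Theta$ by
$$\Sigma_\varepsilon^b=\{f\in\{0,1\}^{\mathcal E}:f(\varepsilon)=b\}\cup J_\varepsilon^b\qquad(b=0,1).$$
Two of these are disjoint only if they are $\Sigma^0_\varepsilon$ and $\Sigma^1_\varepsilon$ for the same $\varepsilon$. Hence, with suitable signs, the formulas
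$$\zeta_j=\theta_{\Theta\setminus\{j\}},\qquad w_i=\theta_{\Sigma^0_i}+\sum_{\varepsilon=(i,\cdot,\cdot)}\theta_{\Sigma_\varepsilon^0}+\sum_{\varepsilon=(\cdot,i,\cdot)}\pm\kappa_\varepsilon\theta_{\Sigma_\varepsilon^1}$$
embed $Q$ as a subalgebra of $\Lambda$.

*Choosing the blocks.* Let $\mathcal F$ be the family of sets occurring in the formulas for the $w_i$. Each occurs once. Let $\mathbf e_j$ be the standard basis of $k^r$, with wedge products $\mathbf e_\Sigma$. The annihilator $W^\perp\subset\bigwedge^s k^r$ is spanned by

1. the elements $\mathbf e_\Sigma$ with $\Sigma\notin\mathcal F$;
2. the elements $\mathbf e_\Sigma-\kappa\,\mathbf e_{\Sigma_i^0}$, where $\kappa\theta_\Sigma$ is a term of $w_i$ other than the first.

In case 2, match the elements $j$ of $\Sigma\setminus\Sigma_i^0$ bijectively with the elements $j'$ of $\Sigma^0_i\setminus\Sigma$. Form
$$\mathbf e_{\Sigma\cap\Sigma_i^0}\wedge\bigwedge_j(\mathbf e_j+\lambda_j\mathbf e_{j'}),$$
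with one $\lambda_j$ equal to $\pm\kappa$ and the others equal to $1$. For the right sign, this is $\pm(\mathbf e_\Sigma-\kappa\mathbf e_{\Sigma^0_i})$ plus multiples of other $\mathbf e_{\Sigma'}$ with $\Sigma'\subset\Sigma\cup\Sigma^0_i$. No third member of $\mathcal F$ lies in this union, because the values $f(\varepsilon)$ can be prescribed independently. So the extra terms are of type 1.

Thus $W^\perp$ is spanned by wedge products of $s$ integer vectors. Take the factors of each product as a block. Also take every set of $s-1$ standard basis vectors as a block. The resulting ideal is $I=W\oplus\Lambda^{>s}$.

*The Poincaré series.* We have $k\oplus I=Q\ltimes M$, where $M$ is spanned by the monomials of length greater than $s$ other than the $\zeta_j$ ($j\in J_0$). The $Q$-module $M/\Lambda^r$ is trivial. We claim that $\Lambda^r\to M$ induces zero on $\operatorname{Tor}^Q(-,k)$.

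Write $Q^+=\mathfrak n\oplus kw_1$, where $\mathfrak n$ is the ideal spanned by the other basis vectors. The monomial $\theta_{\Theta\setminus\Sigma^0_1}$ generates a copy of $Q/\mathfrak n$ in $M$, with socle $\Lambda^r$. Since $\mathfrak n\to Q^+$ is split injective, dimension shifting shows that $Q/\mathfrak n\to k$ is injective on Tor. So the inclusion of the socle into $Q/\mathfrak n$ is zero on Tor, which proves the claim.

It follows that $\Pi^M_Q=(h_{M/\Lambda^r}-t^{r|\theta|-1})\Pi_Q$. Now apply Lemma 1(a), and Lemma 2 with $\delta=s|\theta|$. ∎

## 4. From the arrangement to a differential graded algebra

Fix the arrangement of Lemma 3 and put $m=3|E|+2$. Introduce polynomial variables of three kinds:

- one variable $\ell$;
- one variable $y_a$ for each $a\in E$;
- $z$-variables, as follows. Each pair $a,a'$ in different blocks shares three variables, which belong to no other element of $E$. Each $a$ also gets private variables, so that exactly $m-1$ of the $z$-variables belong to $a$.

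Every $a$ has at least one private variable. Let $\mu_a$ be the product of the $z$-variables belonging to $a$, and put
$$\gamma_a=(\ell+y_a)\mu_a,\qquad f_0=\ell^2,\qquad f_j=\sum_{a\in E}(v_a)_j\,\gamma_a\quad(1\le j\le r).$$
Continue this list with all the $y_a^3$ and all the $z^2$. Call the full list $(f_\nu)$, and let $m_\nu$ be the polynomial degree of $f_\nu$. In particular, $m_1=\dots=m_r=m$.

Let $\mathfrak J$ be the ideal generated by $\ell^2$, the $y_a^3$ and the $z^2$. Choose $\Delta\ge m$ so that $\mathfrak J$ contains every monomial of polynomial degree at least $\Delta$. None of these data depends on $p$.

Put
$$\Omega=k[\ell,y,z]\otimes\Lambda(d\ell,dy,dz),$$
with the variables in degree $2$ and their de Rham differentials in degree $1$. Let $\iota$ be contraction with $\partial/\partial\ell$. For $N\ge\Delta$, put
$$S=k[c_{\nu,i}]\otimes\Lambda(dc_{\nu,i}),\qquad 2\le i\le N,\quad |c_{\nu,i}|=2i,\quad|dc_{\nu,i}|=2i-1.$$
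As dg algebras, $S$ and $\Omega$ have zero differential.

Call a graded algebra map $\phi:S\to\Omega$ *admissible* if each $\phi(c_{\nu,i})$ is a polynomial, $\phi(dc_{\nu,i})=d\phi(c_{\nu,i})$, and
$$\phi(c_{\nu,m_\nu})=f_\nu,\qquad\phi(c_{\nu,i})=0\quad\text{for all other }i\le\Delta.$$
For such a map put $D=\iota\phi$. Define a commutative dg algebra
$$R=S\oplus u\Omega,\qquad |u|=2,\quad u^2=0,$$
by $\xi\cdot u\omega=u\phi(\xi)\omega$, $\ \partial\xi=uD\xi$ and $\partial(u\omega)=0$, for $\xi\in S$ and $\omega\in\Omega$. The quotient $S=R/u\Omega$ is an $R$-module.

**Proposition 4.** *Put $e=s(2m-1)-1$. For every admissible $\phi$,*
$$1/(\Pi^S_R-1)\sim h_{\mathcal A}(t^e).$$

*Proof.* Put $\theta_j=dc_{j,m_j}$ for $0\le j\le r$, and
$$\Lambda'=\Lambda(\theta_0)\otimes\Lambda,\qquad I'=\Lambda(\theta_0)\otimes I.$$
Write $S=S_0\otimes S_1\otimes\Lambda'$. Here $S_0$ is generated by the $c_{\nu,m_\nu}$ with $\nu=0$ or $\nu>r$, and $S_1$ by all the remaining generators.

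*Step 1: removing $S_0$ and $S_1$.* The generators of $S_0$ map to the generators of $\mathfrak J$. So both $S$ and $\Omega$ are free over $S_0$. By (3), we may replace $S$ by $S_1\otimes\Lambda'$ and $\Omega$ by the finite-dimensional algebra $B=\Omega/\mathfrak J\Omega$.

In $B$, the generators with $i>\Delta$ map to zero. Thus every generator of $S_1$ maps to $0$, to some $f_j$ with $1\le j\le r$, to some $d(y_a^3)$, or to some $d(z^2)$. All of these are killed by $\iota$. So $S_1$ is now a subalgebra of cycles.

Let $\mathcal K$ be the Koszul–Tate resolution of $k$ over $S_1$, a commutative dg algebra. Put $\mathcal N=\mathcal K\otimes_{S_1}B$. A second base change gives the dg algebra $(\mathcal K\otimes\Lambda')\oplus u\mathcal N$. It contains the quasi-isomorphic subalgebra
$$R_1=\Lambda'\oplus u\mathcal N.$$
Therefore $\Pi^S_R=\Pi_{R_1}^{\Lambda'}$.

Let $h$ be the Hilbert series of $H(\mathcal N)=\operatorname{Tor}^{S_1}(B,k)$. It is nonzero and rational. Indeed, $\operatorname{Ext}_{S_1}(k,k)$ is a finitely generated polynomial-tensor-exterior algebra. By induction on $\dim B$, the module $\operatorname{Ext}_{S_1}(B,k)$ is finitely generated over it, so the Hilbert–Serre theorem applies.

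*Step 2: $\phi(I')=0$ in $B$.* Each term of $d\gamma_a$ is divisible by all but at most one of the $z$-variables belonging to $a$. If $a,a'$ lie in different blocks, they share three variables, so every term of $d\gamma_a\,d\gamma_{a'}$ is divisible by some $z^2$. Hence, for $\alpha\in\Lambda$, we have in $B$
$$\phi(\alpha)=\sum_T\alpha_T\prod_{a\in T}d\gamma_a,\tag{4}$$
where $T$ runs over the subsets of blocks. So $\phi(I')=0$ and $D(I')=0$.

*Step 3: the kernel of $D:\Lambda'\to H(\mathcal N)$ is exactly $k\oplus I'$.* Define an algebra map
$$\rho:B\to k[\ell,z]/(\ell^2,z^2)\otimes\Lambda(d\ell,dy)$$
by $y_a\mapsto-\ell$ and $dz\mapsto0$, fixing $\ell$, $z$, $d\ell$ and $dy_a$. It commutes with $\iota$, and it kills $\gamma_a$, $d(y_a^3)$ and $d(z^2)$. So it factors through $k\otimes_{S_1}B$ and induces a map on $H(\mathcal N)$.

Put $\eta_a=d\ell+dy_a$, so that $\rho(d\gamma_a)=\mu_a\eta_a$. Write $\mu_T$, $\eta_T$ and $dy_T$ for the products over $a\in T$. By (4), for $\alpha,\beta\in\Lambda$,
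$$\rho D(\alpha+\theta_0\beta)=\sum_T\mu_T\,\bigl(\alpha_T\,\iota\eta_T+2\ell\,\beta_T\,dy_T\bigr).$$
The monomials $\mu_T$ are squarefree, and they are distinct because of the private variables. Also $\iota\eta_T\ne0$ for $T\neq\emptyset$. So the sum vanishes only when $\alpha\in k\oplus I$ and $\beta\in I$. With Step 2, this proves the claim.

*Step 4: the Poincaré series.* Choose a graded space of cycles $C\subset\mathcal N$ that maps isomorphically onto $H(\mathcal N)/D\Lambda'$. Its Hilbert series is rational. By Steps 2 and 3,
$$R_2=k\oplus I'\oplus uC\ \subset\ R_1$$
is a quasi-isomorphic subalgebra with zero differential, and $R_2^+$ annihilates $u\mathcal N$. As an algebra,
$$R_2=\bigl((k\oplus I)\ltimes\theta_0I\bigr)\ltimes uC.$$
Lemmas 1 and 3 give $1/\Pi_{R_2}\sim1/\Pi_{k\oplus I}\sim h_{\mathcal A}(t^e)$.

Finally, apply $-\otimes^{\mathbb L}_{R_2}k$ to $0\to u\mathcal N\to R_1\to\Lambda'\to0$. The first term has Hilbert series $t^2h\,\Pi_{R_2}$, and the second becomes $k$. Hence
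$$\Pi_R^S-1=t\,h\,\Pi_{R_2}.$$
Since $h$ is nonzero and rational, the proposition follows. ∎

## 5. The quandle

Let $H$ be the $k$-vector space with coordinates $\ell,y,z$. Let $x\in H$ be the vector with $\ell(x)=1$ and all other coordinates zero.

**Lemma 5.** *There is an odd $N\ge\Delta$, independent of $p$, with the following property. For every $p>\Delta^{4\Delta+2}$ and every $\nu$, there are linear forms $\lambda_{\nu,1},\dots,\lambda_{\nu,N}$ on $H$, not all vanishing at $x$, such that for $1\le i\le\Delta$,*
$$\sum_j\lambda_{\nu,j}^{\,i}=\begin{cases}f_\nu&\text{if }i=m_\nu,\\0&\text{otherwise.}\end{cases}$$

*Proof.* Given $b_1,\dots,b_\Delta\in k$, consider the equations $\sum_j\xi_j^i=b_i$ ($1\le i\le\Delta$) in $2\Delta+1$ unknowns. Count the solutions using additive characters. By Weil's bound, the exponential sum of a nonconstant polynomial of degree at most $\Delta<p$ has absolute value at most $\Delta\sqrt p$. So the number of solutions is at least
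$$p^{\Delta+1}-(\Delta\sqrt p)^{2\Delta+1}>0 .$$
Thus the first $\Delta$ power sums of $2\Delta+1$ scalars can be prescribed arbitrarily.

Since $p>m_\nu$, polarization writes $f_\nu$ as a sum of terms $b\lambda^{m_\nu}$ with $\lambda$ linear. The number of terms is bounded independently of $p$. For each term take the forms $\xi_j\lambda$, where the scalars $\xi_j$ have $m_\nu$-th power sum $b$ and all other power sums up to $\Delta$ equal to zero.

Add the form $\ell$, together with forms $\xi_j\ell$ whose scalars have their first $\Delta$ power sums equal to $-1$. Finally, pad with zero forms. ∎

Assume also that $p>N$. By Dirichlet's theorem, choose a prime $q\equiv1+p\pmod{p^2}$. Then $p$ divides $q^i-1$ exactly once for each $1\le i\le N$. So the diagonal matrices of order dividing $p$ form a Sylow $p$-subgroup
$$V\cong\Bigl\{v\in k^N:\sum v_j=0\Bigr\}$$
of $SL_N(q)$. Its normalizer consists of the monomial matrices.

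Put
$$G=\prod_\nu SL_N(q).$$
The forms $\lambda_{\nu,j}$ define a homomorphism $H\to\prod_\nu V\subset G$. It is injective, because the list $(f_\nu)$ contains a power of every coordinate.

Each component of $x$ has order $p>N$, so it is noncentral. The factors of $G$ are quasisimple. Taking commutators of $x$ with each factor shows that the conjugates of $x$ generate $G$. We obtain a finite connected quandle
$$X=H\backslash G.$$

We next identify the relevant cohomology rings. Since $N$ is odd, sending a permutation $\pi$ to $\operatorname{sgn}(\pi)$ times its permutation matrix embeds $V\rtimes\mathfrak S_N$ in both $SL_N(q)$ and $SU(N)$. Thus
$$L=\prod_\nu(V\rtimes\mathfrak S_N)$$
is a subgroup of both $G$ and $U=\prod_\nu SU(N)$, and it contains $H$.

For an elementary abelian $p$-group, write $d\lambda$ for the degree-one class of a linear form $\lambda$, and write $\lambda$ for its Bockstein. This naturally identifies its mod $p$ cohomology with the algebra of polynomial differential forms. In particular, $H^*(BH)=\Omega$. We use two classical theorems.

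- If a Sylow $p$-subgroup is abelian, restriction identifies the mod $p$ cohomology of the group with the normalizer invariants in the cohomology of that subgroup (Swan [Sw]).
- For $p>N$, the $\mathfrak S_N$-invariant forms on $V$ are freely generated by the power sums $c_i=\sum_j v_j^i$ and their differentials $dc_i$, for $2\le i\le N$ (Solomon's theorem; see [Be, Chapter 7]).

They give
$$H^*(BG)=H^*(BL)=S.$$
By Lemma 5, the restriction $\phi:S\to\Omega$ is admissible. By Newton's identities, $H^*(BU)$ maps isomorphically onto the subalgebra $k[c]=k[c_{\nu,i}]$.

Let $\tau$ be the standard generator of $H^1(S^1)$. The homomorphism $(h,n)\mapsto hx^n$ sends $d\lambda$ to $d\lambda+\lambda(x)\tau$ and fixes $\lambda$. So the cohomology of the diagram defining $Y$ is
$$S\xrightarrow{\ \phi+\tau D\ }\Omega\otimes\Lambda(\tau)\longleftarrow\Omega.\tag{5}$$

The homotopy pullback of (5) is the algebra $R$ of Section 4. To see this, replace the right-hand $\Omega$ by the quasi-isomorphic algebra $\Omega\otimes k\{1,\tau,u\}$, where $\partial\tau=u$ and $\tau u=u^2=0$. This algebra surjects onto the middle term, and the ordinary pullback is $R$.

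## 6. Formality for large primes

It remains to replace cochains by cohomology. Mod $p$ there can be higher operations that obstruct this. We first reduce to finite-dimensional data, and then pass to characteristic zero. For each large $p$, fix any choices in Section 5.

**Proposition 6.** *For all but finitely many $p$, we have $1+P^R_X=\Pi_R^S$.*

*Proof.* Replace $G$ by $L$ in the diagram defining $Y$. This induces quasi-isomorphisms on cochains, so it does not change the right side of (1).

The two maps $BH\times S^1\to BU$ arising from the diagram are homotopic. Indeed, $H$ lies in a maximal torus of $U$, and $x$ can be joined to $1$ in that torus. Taking cochains therefore gives a diagram
$$\mathcal S=C^*(BL)\longrightarrow\mathcal O'=C^*(BH\times S^1)\longleftarrow\mathcal O=C^*(BH)\tag{6}$$
of $E_\infty$ algebras over $\mathcal P=C^*(BU)$. Its cohomology is the diagram (5) of $k[c]$-algebras. Let $\mathcal R$ be its homotopy pullback.

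Let a bar denote derived base change along $\mathcal P\to k$, or along $k[c]\to k$. By (1) and (3), it suffices to show that, for almost all $p$, the algebra–module pairs
$$(\overline{\mathcal R},\overline{\mathcal S})\qquad\text{and}\qquad(\overline R,\overline S)\tag{7}$$
have isomorphic minimal $A_\infty$ models. Such models determine Tor through the bar construction. See [Ke] for their existence and uniqueness.

*Step 1: uniform finiteness.* The $\mathcal P$-module $k$ is obtained from $\mathcal P$ by successively taking cones of multiplication by the $c_{\nu,i}$. The number and degrees of these classes do not depend on $p$.

For $\mathcal O$, first take cones on the generators of $S_0$. They form a regular sequence on $\Omega$, with quotient $B$. Each remaining cone at most doubles the total dimension of the cohomology, and raises its top degree by at most $2N$. The same argument applies to $\mathcal O'$. Also $H^*(\overline{\mathcal S})\cong\Lambda(dc_{\nu,i})$.

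Hence the cohomologies of $\overline{\mathcal R}$ and $\overline{\mathcal S}$ lie in nonnegative degrees, with total dimension and top degree bounded independently of $p$. Since $Y$ is simply connected and $|c_{\nu,i}|\ge4$, the reduced cohomology of $\overline{\mathcal R}$ lies in degrees at least $2$. All of this holds equally for $(\overline R,\overline S)$.

In a minimal model of either pair, an operation with $n$ inputs from the augmentation ideal lands in degrees at least $n$. The same is true of the components of morphisms between such models. So these all vanish for $n$ beyond a bound independent of $p$.

Thus each minimal model is specified by boundedly many structure constants. An isomorphism between two models is a solution of a fixed finite system of polynomial equations and inequations involving these constants.

*Step 2: passing to characteristic zero.* Suppose that the pairs (7) have nonisomorphic minimal models for infinitely many primes. Choose a nonprincipal ultrafilter on that set of primes. Let $K$ be the ultraproduct of the fields $\mathbb F_p$. It has characteristic zero.

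Represent all our $E_\infty$ algebras as algebras over one operad defined over $\mathbb Z$, such as the Barratt–Eccles operad [BF]. Take degreewise ultraproducts, denoted by a subscript $K$. This produces $E_\infty$ algebras over $K$.

Ultraproducts commute with cohomology, cones and homotopy pullbacks. They also commute with the base changes in (7), because these are given by a fixed finite sequence of cones. Thus $(6)_K$ has cohomology $(5)_K$, whose terms are free commutative $K$-algebras on the generators already named.

In characteristic zero, the cohomology of a free $E_\infty$ algebra is the free commutative algebra. So an $E_\infty$ algebra with free commutative cohomology is itself free. Moreover, a map out of a free algebra is determined up to homotopy by the cohomology classes of the images of its generators. Applying these facts, we obtain the following in turn.

- There are equivalences $\mathcal P_K\simeq K[c]$ and $\mathcal O_K\simeq\Omega_K$, compatible with the maps between them.
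- The algebra $\mathcal O'_K$ is free over $\mathcal O_K$ on $\tau$.
- The algebra $\mathcal S_K$ is free over $\mathcal P_K$ on the $dc_{\nu,i}$. So the $\mathcal P_K$-algebra map $\mathcal S_K\to\mathcal O'_K$ is determined up to homotopy by its effect on cohomology.

Hence $(6)_K$ and $(5)_K$ are equivalent diagrams of $K[c]$-algebras. Taking homotopy pullbacks and changing base, we see that the ultraproducts of the two pairs (7) are equivalent.

*Step 3: returning to characteristic $p$.* An ultraproduct of minimal models is a minimal model of the ultraproduct. By Step 2, the finite system of Step 1 therefore has a solution over $K$. By Łoś's theorem, it has a solution over $\mathbb F_p$ for all $p$ in some set of the ultrafilter. This contradicts the choice of the primes. ∎

**Proof of Theorem A.** Propositions 4 and 6, together with (2), give
$$1/P^Q_X\sim1/P^R_X\sim h_{\mathcal A}(t^e)$$
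for all large $p$.

It remains to replace $X$ by a conjugacy class. Let $\widetilde G=\mathbb F_2[X]\rtimes G$, and let $o\in\mathbb F_2[X]$ be the basis vector of the coset $H$. Then $o$ commutes with $H$. Put $\tilde x=ox$.

We have $\tilde x^p=o$ and $\tilde x^{p+1}=x$. So the conjugates of $\tilde x$ generate $\widetilde G$, and the centralizer $\widetilde H$ of $\tilde x$ has image exactly $H$ in $G$. The surjections $\widetilde G\to G$ and $\widetilde H\to H$ have $2$-groups as kernels, so they induce isomorphisms on mod $p$ cohomology. By (1) and (2), the conjugacy class $\widetilde H\backslash\widetilde G$ has the same Poincaré series as $X$. ∎

## 7. Turing machines and the proofs of Theorems B and C

Irrational Hilbert series go back to Shearer [Sh], and undecidability for Hilbert series to Anick [An2]. We give a direct construction that works uniformly in all characteristics.

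Consider a Turing machine whose tape has cells $\dots,2,1,0$, written from left to right. It starts at cell $0$ on a blank tape and runs forever. Say that it *signals* when its head is at cell $0$ in a distinguished state. Let $\mathcal T$ be the set of signalling times, and put
$$\chi(t)=\sum_{n\in\mathcal T}t^n.$$

**Lemma 7.** *From the machine one can compute a ring $\mathcal A$ as in Theorem A and a polynomial $f\in\mathbb Z[t]$ such that, for every $p$,*
$$1/h_{\mathcal A}(t)=f(t)-t^3\chi(t).$$

*Proof.* Record the content of a cell, including the state if the head is there, by a letter. Use an alphabet $\Gamma$ for the positive cells and a disjoint alphabet $\Gamma_0$ for cell $0$. Let $\square\in\Gamma$ be the blank.

The next content of a cell containing $y$, with left neighbour $x$ and right neighbour $z$, is a function $\Phi(x,y,z)$. Use $z=*$ for cell $0$, and define $\Phi$ arbitrarily on impossible triples.

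Take as generators these letters and new letters $\triangleright$, $c$, $\sigma$ and $q_{y,z}$. Let $w_n=\triangleright x_n\cdots x_1x_0$ be the word recording cells $n,\dots,0$ at time $n$. Impose the relations
$$\begin{aligned}
y\,c&=q_{y,*}\,c&&(y\in\Gamma_0),\\
x\,q_{y,z}\,c&=q_{x,y}\,c\,\Phi(x,y,z)&&(x\in\Gamma),\\
\triangleright\, q_{y,z}\,c&=\triangleright\,\Phi(\square,\square,y)\,\Phi(\square,y,z),\\
y\,\sigma&=0&&(y\in\Gamma_0\text{ signalling}),\\
w_0&=0.
\end{aligned}$$
Order words by length, then by the number of $c$'s, and then lexicographically, with the cell letters above the $q$'s. The left sides are the leading words.

The first three families rewrite $w_nc$ to $w_{n+1}$. So every $w_n$ is zero in $\mathcal A$, and we may add all the rules $w_n\to0$.

No leading word contains another. The only overlaps between leading words are $w_nc$ for $n\ge0$, and $w_n\sigma$ for $n\in\mathcal T$. Each reduces to zero in both ways. By Bergman's diamond lemma [Bg], the words containing no leading word form a basis over every field.

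Count these words by inclusion–exclusion, in the form of the cluster formula [GJ]. No leading word begins with $c$ or $\sigma$, so there are no longer chains of overlaps. The single words $w_n$ and the two kinds of overlap give
$$1/h_{\mathcal A}=\text{polynomial}+\sum_{n\ge0}t^{n+2}-\sum_{n\ge0}t^{n+3}-\sum_{n\in\mathcal T}t^{n+3}.$$
The first two sums cancel except for $t^2$. ∎

For this ring and all large $p$, Theorem A makes each of $P_X^Q$ and $P_X^R$ an invertible fractional linear transform of $\chi(t^e)$ over $\mathbb Q(t)$.

For either homology theory, let $\tau_n$ be the number of cyclic $p$-primary summands of $H_n(X;\mathbb Z)$. Then
$$\dim H_n(X;k)=\operatorname{rank}H_n(X;\mathbb Z)+\tau_n+\tau_{n-1}.$$
The ranks are eventually constant [EG, LN]. Hence $\sum\tau_nt^n\sim P_X$.

**Proof of Theorem B.** Take a machine that signals infinitely often, with gaps tending to infinity. By Fabry's gap theorem, $\chi(t^e)$ has the unit circle as natural boundary. So $P^Q_X$, $P^R_X$ and the series $\sum\tau_nt^n$ are meromorphic in the disc, and none continues meromorphically across any arc of the circle.

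If a sequence eventually satisfies a nontrivial linear recurrence with polynomial coefficients, its generating function satisfies a linear differential equation with polynomial coefficients [St]. It then continues analytically along every path avoiding a finite set. The same is true of algebraic functions. Both possibilities are therefore excluded. ∎

**Proof of Theorem C.** Let $\mathcal W_0,\mathcal W_1,\dots$ be the standard enumeration of the recursively enumerable sets. From $i$, construct a machine that enumerates $\mathcal W_i$ and signals once for each new element, waiting at least $j$ steps before the $j$-th signal. Its series $\chi$ is a polynomial if $\mathcal W_i$ is finite, and has a natural boundary otherwise.

Lemma 7 and Sections 3–5 give a quandle $X_{i,p}$ for every prime $p>\max(N,\Delta^{4\Delta+2})$. This bound is computable from $i$. The multiplication table of $X_{i,p}$ is computable from $(i,p)$, since all choices can be made by terminating searches.

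Suppose that the algorithm of Theorem C exists. For fixed $i$ and all sufficiently large $p$, its answer on $(X_{i,p},p)$ is "yes" exactly when $\mathcal W_i$ is finite. The characteristic function of
$$\mathrm{Fin}=\{i:\mathcal W_i\text{ is finite}\}$$
is then the pointwise limit of a computable function. By Shoenfield's limit lemma, $\mathrm{Fin}$ is a $\Delta^0_2$ set. This is impossible, because $\mathrm{Fin}$ is $\Sigma^0_2$-complete [So, Chapters III–IV]. The argument needs no effective bound on $p$ in Proposition 6. ∎
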